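\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\title{Tur\'an's first main theorem for pure power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_{n,m}$ be the infimum of
$\max_{m<k\le m+n}|z_1^k+\dots+z_n^k|$ over complex numbers with
$|z_j|\ge1$. Tur\'an's first main theorem gives a lower bound that is
exponentially small in $n$. We prove
\[
 \Delta_{n,m}\ge\exp\bigl(-C\min\{m^2,\sqrt{mn}\}\bigr),
\]
so every shift $m$ admits a bound independent of $n$. Both exponents have
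the correct order: the first when $m$ is large and fixed and $n\to\infty$,
the second when $m$ is a fixed proportion of $n$. As an application,
Erd\H{o}s Problem 973 with a shift $m\le n$ has a positive answer exactly
when $m/n$ stays away from zero.
\end{abstract}

\maketitle

\section{Introduction}

The power sums of $n$ nonzero complex numbers cannot vanish at $n$
consecutive exponents. We ask how small they can be when none of the
numbers lies inside the unit circle. Put
\[
 p_k=\sum_{j=1}^nz_j^k,\qquad
 \Delta_{n,m}=\inf_{|z_1|,\dots,|z_n|\ge1}\ \max_{m<k\le m+n}|p_k|,
\]
and call $m$ the \emph{shift}. Tur\'an's first main theorem \cite{Turan}
states that, for $|z_j|\ge1$ and arbitrary complex $b_j$,
\begin{equation}\label{turan}
 \max_{m<k\le m+n}\Bigl|\sum_jb_jz_j^k\Bigr|
 \ge\Bigl(\frac n{2e(m+n)}\Bigr)^n\Bigl|\sum_jb_j\Bigr|.
\end{equation}
Makai \cite{Makai} and de Bruijn \cite{deBruijn} found the best constant
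for general coefficients, and it is exponentially small in $n$. We show that
pure power sums, with all $b_j=1$, obey a different law.

\subsection*{Notation}

The letters $c,C$ denote positive absolute constants, which may change from
line to line. Norms $\|\cdot\|_p$ refer to normalized measure on the unit
circle, and $\hat g(l)$ is the $l$th Fourier coefficient of $g$. We write
$g^*(w)=\overline{g(1/\bar w)}$.

\begin{theorem}[Lower bound]\label{thm:lower}
For all integers $m,n\ge1$,
\[
 \Delta_{n,m}\ge\exp\bigl(-C\min\{m^2,\sqrt{mn}\}\bigr).
\]
\end{theorem}

\begin{theorem}[Upper bounds]\label{thm:upper}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every sufficiently large $m$,
 $\limsup_{n\to\infty}\Delta_{n,m}\le e^{-cm^2}$.
\item If $0<\tau\le1$, $m=\lfloor\tau n\rfloor$ and $n\ge n_0(\tau)$, then
 $\Delta_{n,m}\le e^{-c\sqrt{mn}}$, with $c$ independent of $\tau$.
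\item If $1\le m\le n$, then $\Delta_{n,m}\le Cn^3e^{-cm}$.
\end{enumerate}
\end{theorem}

Thus $\log(1/\Delta_{n,m})\asymp m^2$ in the situation of (a), and
$\log(1/\Delta_{n,m})\asymp\sqrt{mn}$ in that of (b).

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The main part is the
exponent $m^2$, where no estimate may lose even a factor $\log n$. We suppose
that the power sums are smaller than claimed and argue in four steps.

\begin{enumerate}[label=\emph{Step \arabic*.},wide,itemsep=2pt]
\item \emph{The residual identity} (\S\ref{s:id}). The polynomial $F$ with
zeros $z_j$ nearly solves $uF'=AF$, where $A$ is a polynomial of degree at
most $m$ in $1/u$.
\item \emph{Normalization} (\S\ref{s:norm}). The maximal theorem selects a
boundary point near which $uF'/F-A$ is very small at one scale.
\item \emph{Propagation} (\S\ref{s:prop}). This forces $A$ to be nearly
constant at a much larger scale. The step costs one factor $m$ in harmonic
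measure and another in the growth of $A$.
\item \emph{Doubling} (\S\ref{s:double}). Where $A$ is nearly constant, a
contour integral restores the full smallness of $uF'/F-A$. The scale can
therefore be doubled until a contradiction appears.
\end{enumerate}

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, with one computation
deferred to Appendix~\ref{app}.

Erd\H{o}s \cite[p.~213]{Erdos} asked whether the power sums with shift $1$
can be exponentially small. This is Problem~7.3 of \cite{Hayman} and
Erd\H{o}s Problem 973 \cite{Bloom}. Luo, Yang, and Zhu \cite{LYZ} showed
that they cannot, and Tan, Wang, Huang, and Chen \cite{TWHC} gave a
quantitative bound. Our theorems identify the shifts for which they can.

\begin{corollary}[Erd\H{o}s Problem 973 with a shift]\label{cor}
Let $1\le m(n)\le n$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $\kappa>1$ such that, for all large $n$, some $z_1,\dots,z_n$
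with $z_1=1$ and $|z_j|\ge1$ satisfy $|p_k|<\kappa^{-n}$ for
$m(n)<k\le m(n)+n$.
\item $\liminf_{n\to\infty}m(n)/n>0$.
\end{enumerate}
\end{corollary}

\section{Proof of the lower bound}\label{sec:lower}

For $m>n$ the theorem follows from \eqref{turan}. It therefore suffices to
prove the bound $e^{-C\sqrt{mn}}$ for $n^{1/3}\le m\le n$, and the bound
$e^{-Cm^2}$ for all $m,n$. Suppose that $\Delta_{n,m}<\eps=e^{-L}$. By
continuity there are $z_j$ with $|z_j|>1$ and
\[
 |p_k|\le\eps\qquad(m<k\le m+n).
\]

We use the two-constants theorem \cite{Ransford}: an analytic function
bounded by $M$ in a domain, and by $Me^{-\Lambda}$ on a set of harmonic
measure $\omega(u)$, is bounded by $Me^{-\Lambda\omega(u)}$ at $u$. We also
use two inequalities of Hardy \cite{HLP,Duren}, for $b_j\ge0$ and for $g$
analytic on the closed unit disk:
\begin{equation}\label{hardy}
 \sum_{l\ge1}\Bigl(\sum_{j\ge l}\frac{b_j}j\Bigr)^2\le4\sum_jb_j^2,
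 \qquad
 \sum_{l\ge0}|\hat g(l)|\le|g(0)|+\pi\|g'\|_1 .
\end{equation}

\subsection{The residual identity}\label{s:id}

With $p_0=n$, put
\[
 F(u)=\prod_j\Bigl(1-\frac u{z_j}\Bigr),\quad
 G=\frac{uF'}F,\quad
 A=\sum_{k=0}^mp_ku^{-k},\quad
 S=\sum_{k=m+1}^{m+n}p_ku^{-k},
\]
and let $\phi=G-A$ and $T=u^m\phi F$. Since $G=\sum_ju/(u-z_j)$, we have
$\Re G\le n/2$ on the closed unit disk. The mean of $\phi$ over $|u|=1/2$
is $-n$. Define
\[
 \Lc g=\sum_{l=0}^{n-1}p_{m+1+l}\,\hat g(l),
 \qquad\text{so that}\qquad |\Lc g|\le\eps\sum_l|\hat g(l)|.
\]
Below, $\Lc$ acts in the variable $t$. The next lemma is a shifted form of
the projected Newton identity of \cite{TWHC}.

\begin{lemma}\label{lem:id}
We have $T(u)=\Lc\frac{F(t)-F(u)}{t-u}$ and $\|T\|_2\le2\eps\|F'\|_2$. For
$|u|>1$,
\begin{equation}\label{ode}
 uF'-(A+S)F=u^{-m}E(u),\qquad E(u)=\Lc\frac{F(t)}{t-u}.
\end{equation}
\end{lemma}

\begin{proof}
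Summing geometric series gives $u^m\phi=\sum_jz_j^{m+1}/(u-z_j)$. Hence
\[
 T(u)=\sum_jz_j^{m+1}\frac{F(z_j)-F(u)}{z_j-u}.
\]
The difference quotient has degree less than $n$ in $z_j$, which gives the
first formula. It implies $|\hat T(l)|\le\eps\sum_{j>l}|\hat F(j)|$, and
\eqref{hardy} gives the norm bound. Finally,
$\Lc\frac1{u-t}=u^mS(u)$ for $|u|>1$, which gives \eqref{ode}.
\end{proof}

\subsection{The exponent $\sqrt{mn}$}

Let $n^{1/3}\le m\le n$ and $L=C_*\sqrt{mn}$, with $C_*$ a large constant.
Put $\ell=\frac12\sqrt{m/n}$. Rotate the points so that
$|F(1)|=\|F\|_\infty$. Since $|z_j|>1$, we have $|F(u)|\ge u^n|F(1)|$ for
$0\le u\le1$. Lemma~\ref{lem:id} gives
$\|T\|_\infty\le2n^{3/2}\eps\|F\|_\infty$. Hence $\psi=u^m\phi=T/F$
satisfies $|\psi|\le e^{-L/2}$ on $[e^{-\ell},1]$.

Let $M=\max_{|u|=1/2}|\psi|$, so that $M\ge2^{-m}n$. In the unit disk,
$|G|\le n|u|/(1-|u|)$. Thus the polynomial $u^mA$ is bounded by $2M$ on
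$|u|=1/2$, and by $2^{m+1}M$ on the unit disk. Consequently
\[
 |\psi(u)|\le2^{m+2}M/(1-|u|).
\]
In the disk $|u|<e^{-\ell/4}$, the slit $[e^{-\ell},e^{-\ell/2}]$ has
harmonic measure at least $c\ell$ at every point of $|u|=1/2$. Therefore
$M\le C2^m\ell^{-1}Me^{-cL\ell}$. Since $L\ell=C_*m/2$ and
$\ell^{-1}\le2m^{3/2}$, this is false for large $C_*$.

\subsection{Normalization}\label{s:norm}

For the rest of this section, $m,n$ are arbitrary and $L=C_*m^2$. We shall
fix a small absolute constant $\eta$, and then take $C_*$ large. The
constants $c,C$ depend on neither choice.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on the circle. It
is bounded on $L^2$, so by Lemma~\ref{lem:id} there is a point at which
$\mathcal M(|F'|+\eps^{-1}|T|)\le C|F'|$. Rotate this point to $1$, and
multiply $F$, $T$ and $E$ by a common constant so that $F(1)=1$. Put
\[
 \gamma=G(1),\qquad D=\max\{1,|\gamma|\},\qquad\sigma=1/D.
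\]
Then $|T(1)|\le C\eps D$, and for $|u|<1$,
\begin{equation}\label{max}
 |F(u)-1|\le CD|u-1|,\qquad
 |F'(u)|+\eps^{-1}|T(u)|\le CD\frac{|1-u|}{1-|u|}.
\end{equation}
The first bound follows by integrating $F'$ along the circle and applying
the maximum principle to $(F-1)/(u-1)$. The second is the usual bound for a
Poisson integral by the maximal function.

Write $u=e^{-s}$ with $s=x+iy$, and regard our functions also as functions
of $s$. The symbol $F'$ still means $dF/du$. By \eqref{max}, for a suitable
$C_0$ the function
\[
 H(s)=\log\bigl(C_0(1+Ds)\bigr)-\log F
\]
has positive real part for $x>0$. Here $\log F=0$ at $s=0$, and
$H'=G+D/(1+Ds)$. For $a>0$, the Harnack and Schwarz--Pick inequalities give
\begin{equation}\label{harnack}
 \frac{ax}{|s+a|^2}\le\frac{\Re H(s)}{\Re H(a)}\le\frac{|s+a|^2}{ax},
 \qquad |H'(s)|\le\frac{\Re H(s)}x .
\end{equation}
At $a=c\sigma$ we have $\Re H(a)\le C$, by \eqref{max}. Hence
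\begin{equation}\label{growth}
 -\log|F|\le\Re H\le\frac{CD(|s|+\sigma)^2}x,\qquad
 |G|\le\frac{CD(|s|+\sigma)^2}{x^2}.
\end{equation}
Using \eqref{max} for $s\le c\sigma$, we also get $|G|\le CD$ for all real
$s>0$.

On $|u|=1/2$ these bounds give $|\phi|\le C2^m\eps De^{CD}$. The mean of
$\phi$ there is $-n$, so $D\ge cL$. In particular, $D=|\gamma|$. Consider
the statement
\begin{equation}\tag{$I_\rho$}
 |\phi|\le De^{-L/2}\quad\text{for }|s-\rho|\le\rho/2 .
\end{equation}
Let $\rho_0=c_1L/D$, where $c_1$ is a small absolute constant. Then
$\sigma\le\rho_0\le1/10$. On $|s-\rho_0|\le\rho_0/2$, \eqref{max} and
\eqref{growth} give $|\phi|\le Ce^m\eps De^{Cc_1L}$. Thus $(I_{\rho_0})$
holds.

\subsection{Propagation}\label{s:prop}

\begin{lemma}\label{lem:prop}
For each $K\ge2$ there is a constant $C_K$ with the following property. Let
$\rho>0$, let $A(\xi)$ be a polynomial of degree at most $m$, and let $G$
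be analytic in $\Re\xi>0$ with $|G|\le(|\xi|+\rho)^2/(\Re\xi)^2$. If
$|G-A|\le e^{-C_Km^2}$ for $|\xi-\rho|\le\rho/4$, then
\[
 |A|\le C\ \text{ for }|\xi|\le K\rho,\qquad
 |G-A|\le1/K\ \text{ on }[\rho,K\rho],
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Rescale so that $K\rho=1$. Let $\mathcal D$ be the disk with diameter
$[1,3m]$, center $\xi_0$ and radius $R\ge m$. Put
$B=\max_{\partial\mathcal D}|A|/|\xi-2|^2$. On $\partial\mathcal D$ we have
$|\xi-2|\le|\xi+1|\le4|\xi-2|$. The maximum principle gives
$|A|\le B|\xi+1|^2$ in $\mathcal D$, and
\begin{equation}\label{bw}
 |A(\xi)|\le B|\xi-2|^2\bigl(|\xi-\xi_0|/R\bigr)^m
 \qquad(\xi\notin\mathcal D).
\end{equation}
Hence $g=(G-A)/(\xi+1)^2$ is bounded by $C^mK^2(B+1)$ in the half-disk
$|\xi-\rho/2|<6m$, $\Re\xi>\rho/2$.

Compare the harmonic measure of the disk $|\xi-\rho|\le\rho/4$ in this
half-disk with the Green function with pole $\rho$. On
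$\partial\mathcal D\cup[\rho,1]$ it is at least $c\rho\Re\xi/|\xi|^2$, and
there $|\xi|^2\le3m\Re\xi$. So on this set
\[
 |g|\le C^mK^2(B+1)e^{-cC_Km/K}.
\]
Also $|G|\le2|\xi+1|^2$ on $\partial\mathcal D$, so
$B\le32+16\max_{\partial\mathcal D}|g|$. For large $C_K$ we obtain
$B\le C$, and then the claim on $[\rho,1]$. For $|\xi|\le1$, \eqref{bw}
gives $|A|\le9B(1+2/m)^m\le C$.
\end{proof}

Assume $(I_\rho)$ for some $\rho\in[\rho_0,1/10]$, and put
\[
 r=\rho/\eta^2,\qquad X=Dr\ge c_1L/\eta^2\ge1000L .
\]
The function $A$ is a polynomial of degree at most $m$ in $\xi=e^s-1$. By
\eqref{growth}, $|G|\le CD(|\xi|+\rho)^2/(\Re\xi)^2$ for $\Re\xi>0$. The
disk $|\xi-\rho|\le\rho/4$ lies in the disk of $(I_\rho)$. Apply
Lemma~\ref{lem:prop} to $G/(CD)$ and $A/(CD)$ with $K=\eta^{-4}$. At
$\xi=0$ we have $|A-\gamma|=|T(1)|\le C\eps D$, so Schwarz's lemma gives
\begin{equation}\label{flat}
 |A-\gamma|\le C\eta^2D\quad(|\xi|\le10r),\qquad
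 |\phi|\le C\eta^4D\quad(\rho\le\xi\le10r).
\end{equation}

If $r\ge1/10$, take $\xi=-1$, where $A=n$. Then
$|n-\gamma|\le C\eta^2|\gamma|$. But $\Re\gamma\le n/2$ implies
$|n-\gamma|\ge|\gamma|$, a contradiction. It remains to show that
$(I_{2\rho})$ holds when $r<1/10$, since repeated doubling then reaches the
case just excluded.

\subsection{Doubling the scale}\label{s:double}

Let $r<1/10$. By \eqref{flat}, $G=\gamma+O(\eta^2D)$ for $s\in[\rho,r]$,
while $|G|\le CD$ for $s\in[0,\rho]$. Thus
\[
 H(r)=\gamma r+O(\eta^2X),\qquad H'(r)=\gamma+O(\eta^2D).
\]
The last inequality of \eqref{harnack} now gives
$D\le\Re\gamma+C\eta^2D$. Hence $|\gamma-D|\le C\eta D$ and
$\Re H(r)\ge X/2$. It follows that $|A-D|\le C\eta D$ for $|s|\le3r$. By
\eqref{harnack}, $\Re H\ge Dx/32$ for $|s|\le3r$, $x\ge0$. Define
\[
 f(s)=F\exp\int_0^sA.
\]
Then $f(0)=1$, $f'/f=-\phi$, and
\begin{equation}\label{right}
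 |f|\le e^{31Dx/32+C\eta X}\qquad(x\ge0,\ |s|\le3r).
\end{equation}

\emph{The left half-plane.} Let $-r\le x<0$ and $|y|\le2r$. We claim that
\begin{equation}\label{E}
 |E(u)|\le C\eps X/|x|.
\end{equation}
With $u_1=e^{-r}$, Lemma~\ref{lem:id} gives
\[
 E(u)=T(u_1)+\Lc\frac{F(u_1)}{t-u}+\Lc g,\qquad
 g(t)=\frac{F(t)-F(u_1)}{t-u_1}\cdot\frac{u-u_1}{t-u}.
\]
The first two terms are $O(\eps X/|x|)$ by \eqref{max}. For $|t|=1$ we have
$|F(t)-F(u_1)|\le CD|t-u_1|$ and $|t-u|\ge c(|x|/r)|t-u_1|$. Therefore
\[
 |g'(t)|\le\frac{Cr}{|x|}\cdot\frac{r(|F'(t)|+D)}{|t-u_1|^2}
 +\frac{CDr}{|t-u|^2}.
\]
The maximal bound at $1$ gives $\|g'\|_1\le CX/|x|$. Also $|g(0)|\le CX$.
So \eqref{hardy} proves \eqref{E}.

Throughout the left half-plane, $|S|\le\eps/|x|$. Put
$h(s)=\exp(-\int_{-r}^sS)$. Integrating from $-r$ to $-r+iy$ and then to
$s$ gives $|h|^{\pm1}\le2(r/|x|)^{1/4}$ in our rectangle. By \eqref{ode},
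\[
 (f/h)'=-u^{-m}E\,h^{-1}\exp\int_0^sA .
\]
Integrate this along the same path, and put $b=f(-r)$. We get
\begin{equation}\label{left}
 |f-bh|\le(r/|x|)^{1/2}e^{Dx+C\eta X}\qquad(-r\le x<0,\ |y|\le2r).
\end{equation}

\emph{The imaginary axis.} The kernel
\[
 \Kc(t)=e^{Dt^2/(400r)}\,\frac{e^{-0.98Dt}-e^{-0.99Dt}}{0.01Dt^2}
\]
has a single pole, at $0$, with residue $1$. Let $s_0=x_0+iy_0$ with
$|x_0|\le\sigma$ and $|y_0|\le r$. Integrate $f(s)\Kc(s-s_0)$ around the
square $|x|\le r$, $|y-y_0|\le r$. On its boundary,
\[
 \bigl|e^{D(s-s_0)^2/(400r)}\bigr|\,e^{-D|x|/100}\le Ce^{-X/400}.
\]
By \eqref{right} and \eqref{left}, the contribution of $f$ on the right
half, and that of $f-bh$ on the left half, are $O(e^{-X/500})$. In the
remaining integral of $bh$, deform the part with $x\le-2\sigma$ to the
vertical segment $\Lambda$ on $x=-2\sigma$. The two short horizontal pieces
contribute $O(|b|e^{-X/500})$. Treating the constant function in the same
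way, we obtain
\begin{align*}
 f(s_0)&=\frac b{2\pi i}\int_\Lambda h(s)\Kc(s-s_0)\,ds
   +O\bigl((1+|b|)e^{-X/500}\bigr),\\
 1&=\frac1{2\pi i}\int_\Lambda\Kc(s-s_0)\,ds+O(e^{-X/500}).
\end{align*}

Let $s_1=-2\sigma+iy_0$. On $\Lambda$ we have
$|\Kc(s-s_0)|\le C\sigma/|s-s_0|^2$. Integrating $S$ along a path from
$s_1$ to $s$ that first moves a distance $|y-y_0|$ to the left gives
$|\log(h(s)/h(s_1))|\le C\eps\log(2+D|y-y_0|)$. Hence
\[
 |h(s)/h(s_1)-1|\le C\eps(1+D|y-y_0|)^{1/2}.
\]
Since $|h(s_1)|^{\pm1}\le CX^{1/4}$ and $X^{1/2}e^{-X/500}\le\eps$, it
follows that
\[
 f(s_0)=bh(s_1)(1+O(\eps))+O(e^{-X/500}).
\]
The choice $s_0=0$ shows that $|b|\ge cX^{-1/4}$, so the last error can be
absorbed in the factor $1+O(\eps)$. On each disk $|s_0-iy|\le\sigma$ with
$|y|\le r/2$, the function $f$ is therefore a nonzero constant times
$1+O(\eps)$. Cauchy's estimate gives
\[
 |\phi(iy)|\le C\eps D\qquad(|y|\le r/2).
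\]

Finally, consider $(1+4s^2/r^2)^2\phi(s)$ on the half-disk $|s|\le r/2$,
$x\ge0$. It is $O(\eps D)$ on the diameter. It is $O(D)$ on the semicircle
by \eqref{growth}, because $|1+4s^2/r^2|=4x/r$ there. At points with
$|s|\le3\rho=3\eta^2r$, the diameter has harmonic measure at least $3/4$.
At these points $|\phi|\le CD\eps^{3/4}\le De^{-L/2}$. This proves
$(I_{2\rho})$, and with it Theorem~\ref{thm:lower}. \qed

\section{Proof of the upper bounds}\label{sec:upper}

Throughout this section $N=n+m+1$, and other letters are defined afresh. We
use Walsh's theorem \cite{Walsh}: a function analytic near a compact set
with connected complement can be approximated on that set by polynomials of
degree $m$ with error $O(\theta^m)$, for some $\theta<1$.

We also use Hermite's interpolation formula, with a rational function in
the role of Carleman's quenching function. Let $\varphi$ be analytic on a
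closed Jordan domain $\overline U$ with piecewise smooth boundary. Let
$\chi$ be rational, without zeros or poles on $\partial U$. Then
\begin{equation}\label{hermite}
 R(w)=\frac1{2\pi i}\int_{\partial U}\varphi(t)
 \frac{1-\chi(w)/\chi(t)}{t-w}\,dt
\end{equation}
is rational, and its poles are poles of $\chi$ of at least the same order.
For $w\in U$,
\begin{equation}\label{hermite2}
 \varphi(w)-R(w)=\frac{\chi(w)}{2\pi i}
 \int_{\partial U}\frac{\varphi(t)\,dt}{\chi(t)(t-w)} .
\end{equation}

\subsection{A transfer lemma}

Let $F$ be analytic and zero-free for $1\le|w|\le\infty$, and let $Q$ be a
polynomial of degree at most $m$. Put
\[
 J_0=\frac{e^Q}{w^NF^*},\qquad J_1=\frac F{w^{m+1}F^*}.
\]
For $i=0,1$, let $\Gamma_i$ be a closed contour in $|w|<1$ to which the
unit circle can be deformed within a subset of the closed disk where $J_i$
is analytic. Let $\Gamma$ be an arc that both contours traverse in the same
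direction. With $d\mu=|dw|/(1-|w|)$, put
\[
 I=\int_\Gamma|J_1-J_0|\,d\mu+\int_{\Gamma_0\setminus\Gamma}|J_0|\,d\mu
 +\int_{\Gamma_1\setminus\Gamma}|J_1|\,d\mu .
\]
Let $V$ be the total variation of $\arg J_1$ on the unit circle.

\begin{lemma}\label{lem:transfer}
If $I\le1$, then $\Delta_{n,m}\le C(1+V)I$.
\end{lemma}

\begin{proof}
On the unit circle write $J_1-J_0=Y_++Y_-$, where $Y_-$ consists of the
negative frequencies. Then
\[
 Y_-(w)=\frac1{2\pi i}\Bigl(\int_{\Gamma_1}\frac{J_1(t)\,dt}{w-t}
 -\int_{\Gamma_0}\frac{J_0(t)\,dt}{w-t}\Bigr).
\]
Hence $\|Y_-\|_\infty\le I/2$ and $\|Y_-'\|_1\le I$. The function
$P=e^Q+w^NF^*Y_+$ is analytic on the closed disk, and $P(0)\ne0$. On the
circle $|J_1|=1$ and
\[
 P=w^nF\,(1-Y_-/J_1).
\]
By the argument principle, $P$ has exactly $n$ zeros $1/z_j$ in the open
disk. Write $P=e^g\prod_j(1-z_jw)$. Since $\log P=Q+O(w^N)$ near $0$, we
have $\hat g(k)=p_k/k$ for $m<k<N$.

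The function $w^nF/\prod_j(1-z_jw)$ is analytic and zero-free for
$1\le|w|\le\infty$, so its logarithm has no positive frequencies. Thus $g$
and $\log(1-Y_-/J_1)$ have the same coefficients for $k\ge1$. Therefore
$|p_k|$ is at most the total variation of $\log(1-Y_-/J_1)$, which is at
most $C(1+V)I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}\textup{(c)}]
Since $\Delta_{n,m}\le n$, we may assume that $n^2e^{-cm}$ is small and $n$
is large. Let $b=5/4$, $F=(1/w-b)^n$ and
$K=\{|w|\le1,\ |w-b|\ge1/2\}$. By Walsh's theorem there is $Q$ with
$|Q-n\log(1-bw)|\le Cne^{-cm}$ on $K$. Take both contours, and $\Gamma$, to
be the boundary of $K\cap\{|w|\le1-1/n\}$.

Here $J_1=w^{-N}B^n$, where $B=(1-bw)/(w-b)$. On the arc $|w-b|=1/2$,
\[
 1-|B|^2=\tfrac94(1-|w|^2)\ge1-|w|^4 .
\]
As $N\le2n+1$, we get $|J_1|\le C$ on all of $\Gamma$. Also
$J_0/J_1=1+O(ne^{-cm})$ there. Hence $I\le Cn^2e^{-cm}$ and $V\le Cn$.
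\end{proof}

\subsection{Fixed shift}

We prove Theorem~\ref{thm:upper}(a). Fix a large $m$, and put
\[
 b_k=\sin\frac{\pi k}m+\sin\frac{\pi k}{m+1},\qquad
 g(v)=\sum_{k=1}^m\frac{b_k}kv^k,\qquad
 v=M(\xi)=\frac{1+\xi}{1-\xi}.
\]
Write $g(M(\xi))=\sum_ja_j\xi^j$ and $q(\xi)=\sum_{j\le m}a_j\xi^j$. Define
$s_0\in(0,1)$ by $2s_0/(1-s_0^2)=0.9$. The following lemma is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:comp}
We have $0<b_k\le2$, $g(1)\le2\pi$ and $a_m>0$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Re(vg'(v))\le-1/(4m)$ for $|v|=1$ and $|\arg v|\ge\pi/m$;
\item $\Re(g-g^*)\le-(t^m-t^{-m})/(4m^2)$ at $v=te^{i\pi/m}$, for $t\ge1$;
\item $|g(M(\xi))-q(\xi)|$ is at most $Ce^{-cm}M(|\xi|)^m$ for
$|\xi|\le s_0$, and at most $Ce^{-m/6}$ for $|\xi|\le1/7$;
\item $q(t)\ge e^{cm}t$ and $\Re q(te^{i\theta})\le-q(t)/2$ for $t\ge s_0$
and $\pi/m\le\theta\le1.2\pi/m$.
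\end{enumerate}
\end{lemma}

\emph{From $e^{-cm}$ to $e^{-cm^2}$.} Put $\lambda=e^m$,
$k=\lfloor m^2/2000\rfloor$, $U=\{|v-1|<1/4\}$ and
\[
 \varphi(v)=q(\xi)-g(v)+\frac{m+1}\lambda\log(1-\xi),\qquad
 \chi(v)=\Bigl(\frac{v-1}{v-1-20/m}\Bigr)^k .
\]
Let $f=g+R$, with $R$ given by \eqref{hermite}. By (iii),
$|\varphi|\le Ce^{-m/6}$ on $\overline U$. The circle of integration may
have radius $1/4$ or $1/8$, and $|1/\chi|\le e^{m/12}$ on both circles. We
have $|\chi|\le1$ for $|v|\le1+1/m$, and $|\chi|\le3^{-k}$ for
$|v-1|\le5/m$. Using the circle farther from $v$ in \eqref{hermite}, and
then \eqref{hermite2}, we get
\begin{align}
 |f-g|&\le Ce^{-m/12}&&(|v|\le1+1/m),\label{close}\\
 (1-\xi)^{m+1}e^{\lambda(q(\xi)-f(v))}&=1+O(\lambda3^{-k})
 &&(|v-1|\le5/m).\label{match}
\end{align}
In particular, $|f'|\le Cm$ and $|f''|\le Cm^2$ for $|v|\le1+1/(2m)$.
Integrating $\Re(vf')$ radially and using (i) gives
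\begin{equation}\label{neg}
 \Re(f-f^*)\le-\frac{\log|v|}{3m}
 \qquad(1\le|v|\le1+m^{-4},\ |\arg v|\ge\pi/m).
\end{equation}

\emph{The functions $F$ and $Q$.} Define $\delta$ by
$N\delta^m=m\lambda a_m$, so that $\delta\to0$ as $n\to\infty$. Put
\[
 a=1-\delta,\qquad w=\frac{1+av}{v+a},\qquad
 \xi_\delta=\frac{1-w}\delta=\frac{v-1}{v+a}.
\]
Then $|w|<1$ corresponds to $|v|>1$, and $d\mu\le2|dv|/(|v|^2-1)$. Take
\[
 F=(1+av)^{m+1}e^{\lambda f(v)},\qquad
 Q=(m+1)\log(1+a)+\lambda q(\xi_\delta)-N\sum_{j=1}^m\frac{(1-w)^j}j .
\]
With $\psi(t)=\int_0^t\frac{z^{m-1}}{1-z}\,dz$, direct substitution gives
\begin{equation}\label{JJ}
\begin{aligned}
 J_1&=v^{m+1}e^{\lambda(f-f^*)},\\
 J_0&=(1+a\xi_\delta)^{m+1}\exp\bigl(\lambda q(\xi_\delta)
 -\lambda a_m\xi_\delta^m+N\psi(\delta\xi_\delta)-\lambda f^*\bigr).
\end{aligned}
\end{equation}
Thus $V\le Cm\lambda$. As $n\to\infty$, the function $J_0$ tends to
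$J_\infty=(1+\xi)^{m+1}e^{\lambda(q(\xi)-f^*)}$, uniformly on compact subsets of
$\{|v|\ge1,\ v\ne-1\}$. The ratio $J_\infty/J_1$ is the left side of
\eqref{match}.

\emph{The contours.} All contours are symmetric under conjugation, and we
describe one half of each. The common arc $\Gamma$ follows
$|v|=1+1/\lambda$ for $0\le\arg v\le\pi/m$, and then runs radially to
$|v|=1+m^{-4}$. On it $|J_1|\le e^{Cm}$, by \eqref{neg} and the bound on
$f'$. By \eqref{match}, $\Gamma$ contributes at most $e^{Cm}3^{-k}+o(1)$ to
$I$. We close $\Gamma_1$ along the circle $|v|=1+m^{-4}$, where
$|J_1|\le2\exp(-\lambda m^{-6})$ by \eqref{neg}.

The contour $\Gamma_0$ continues along $\arg v=\pi/m$ until $|\xi|=s_0$. On
this piece $2\Im\xi=(1-|\xi|^2)\tan(\pi/m)$, so $M(|\xi|)^m\le C|v|^m$. By
(ii), (iii) and \eqref{close}, we have $\Re(q-f^*)\le-m^{-6}$ on it. The
piece ends at a point with $\pi/m\le\arg\xi\le1.2\pi/m$. Move along
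$|\xi|=s_0$ to the ray $\arg\xi=\pi/m$, and follow that ray to a large
fixed radius $|\xi|=X$. Since $|f^*|\le C$, part (iv) applies to these last
two pieces. Together the three pieces contribute at most $e^{-m^2}+o(1)$ to
$I$, whatever the value of $X$.

It remains to take $\Gamma_0$ around $w=0$. Let $t=1-w=\delta\xi_\delta$
run along the curve
\[
 t=\frac{\sin m\alpha}{\sin(m-1)\alpha}\,e^{i\alpha},\qquad
 t-1=\frac{\sin\alpha}{\sin(m-1)\alpha}\,e^{im\alpha},
\]
with $\alpha$ decreasing from $\pi/m$ to $0$. The modulus $|t|$ increases
from $0$ to $m/(m-1)$, because $\theta\cot\theta$ decreases on $(0,\pi)$.
Apart from its initial point the curve lies in $|1-t|<1$, and $t^m/(1-t)$
is negative on it. Hence
\[
 d\Re\psi=\frac{t^m}{1-t}\,d\log|t|,\qquad\text{so}\qquad
 \Re\psi(t)\le-|t|^m/m .
\]
By \eqref{JJ}, on the part of the curve with $|\xi_\delta|\ge X$,
\[
 |J_0|\le\exp\bigl(-\lambda a_m|\xi_\delta|^m+C_m|\xi_\delta|^{m-1}\bigr),
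 \qquad d\mu\le C_m|d\xi_\delta|/|\xi_\delta|,
\]
with $C_m$ independent of $n$. This part contributes at most $e^{-m^2}$ if
$X=X(m)$ is large. Its initial point tends to $\xi=Xe^{i\pi/m}$, so a
segment of length $o(1)$ joins it to the preceding piece.

The resulting contour winds once around $w=0$. Lemma~\ref{lem:transfer}
gives $\limsup_n\Delta_{n,m}\le e^{Cm}3^{-k}\le e^{-cm^2}$. \qed

\subsection{Proportional shift}

We prove Theorem~\ref{thm:upper}(b). By (c) we may assume that $\tau$ is
smaller than a suitable absolute constant. Put $\ell=\sqrt\tau$ and
$\rho=e^{-\beta\ell}$, where $\beta$ is a small absolute constant chosen
below. Let $\gamma$ be the arc $\{\rho e^{i\theta}:\ell\le|\theta|\le\pi\}$.
Define
\[
 Z=\sqrt{w^2-2\rho w\cos\ell+\rho^2},\qquad
 \Phi=\frac{w+\rho+Z}{2w\cos(\ell/2)},\qquad
 F_1=\Phi^N(w/Z)^{m+1},
\]
where $Z$ is cut along $\gamma$ and $Z\sim w$ at infinity. Then $|\Phi|=1$
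on $\gamma$, $|\Phi|>1$ elsewhere, and $\Phi$ has a simple pole at $0$.
Continuation across $\gamma$ replaces $\Phi$ by $\rho/(w\Phi)$. Put
$J=F_1/(w^{m+1}F_1^*)$. At points of the unit disk whose distance from the
endpoints of $\gamma$ is at least $c\ell$, every branch of $J$ satisfies
\begin{equation}\label{Jbound}
 |J|\le C^m|\Phi/\Phi^*|^N .
\end{equation}

\emph{The contours.} Write $w=\rho e^{-\ell\zeta}$ with $\zeta=x+iy$. The
unit circle becomes $x=-\beta$, and $\gamma$ becomes the slit $x=0$,
$|y|\ge1$. As $\ell\to0$, the function $\ell^{-1}\log\Phi$ and its
continuations converge locally uniformly to
\[
 \Psi(\zeta)=\tfrac12\bigl(\zeta+\sqrt{\zeta^2+1}\bigr)
\]
and its continuations. The real part of $\Psi$ is positive off the slit,
zero on it, and negative after crossing it. The limit of
$\ell^{-1}\log|\Phi^*|$ is $\Re\Psi(-2\beta-x+iy)$, which is positive for
$x\ge-\beta$. At $2i$, approached from the left,
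$\Psi'=\frac12-\frac1{\sqrt3}<0$. Fix $\beta$ so small that $\Re\Psi'<0$ on
the segment from $-2\beta+2i$ to $2i$.

Again we describe half of each contour.
\begin{itemize}
\item $\Gamma$ follows $x=-\beta+1/(n\ell)$ from $y=0$ to $y=2$, and then
runs right to $-0.9\beta+2i$.
\item $\Gamma_1$ continues right, across the slit, to $2+2i$, and then runs
down to $2$.
\item $\Gamma_0$ continues right almost to the slit. It follows the slit
down on the left, around $i$, and up on the right to height $3$, at a small
fixed distance. It then crosses the slit to $-\beta/2+3i$, and follows
$x=-\beta/2$ to the negative real axis of $w$.
\end{itemize}
Continue $\Phi$ and $Z$ analytically along each contour. On the last piece
of $\Gamma_0$ we have $|\Phi|\le\rho/|w|=e^{-\beta\ell/2}$ and
$|\Phi^*|\ge1$. On all the other pieces the facts about $\Psi$ apply. With
\eqref{Jbound} they give
\begin{equation}\label{margin}
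 |J|\le C^m\ \text{ on }\Gamma,\qquad
 |J|\le C^me^{-c\ell n}\ \text{ on }\Gamma_0\setminus\Gamma
 \text{ and }\Gamma_1\setminus\Gamma .
\end{equation}
The loop $\Gamma_1$ encloses both branch points, and the branch of $J$ used
on it is regular at $w=0$. So this branch is analytic on the part of the
closed unit disk outside $\Gamma_1$.

\emph{The functions $F$ and $Q$.} Let $r=e^{-0.2\beta\ell}$, so that
$|w|=r$ is the line $x=-0.8\beta$. Let $U=\{|w|>r,\ |w-1|<1/2\}$, and let
$K$ be the union of $\overline U$ and the closed interior of $\Gamma_0$.
This compact set does not depend on $n$ and has connected complement. The
branches of $w\Phi$ and $Z$ used on $\Gamma_0$ are analytic and zero-free
near $K$. Apply Walsh's theorem to their logarithms. We obtain a polynomial
$Q_0$ of degree at most $m$ such that
\[
 \varphi=Q_0-\log(w^nF_1)
\]
is \emph{negligible} on $K$, by which we mean $O(e^{-c_\tau n})$ for some
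$c_\tau>0$.

Let $k=\lfloor c_1\ell n\rfloor$, with $c_1$ a small absolute constant, and
put
\[
 B(w)=r\,\frac{w-1}{w-r^2},\qquad\chi=(w/r)^mB^k .
\]
The function $B$ maps $r<|w|\le\infty$ onto the unit disk, and
\[
 1-|B|^2=\frac{(1-r^2)(|w|^2-r^2)}{|w-r^2|^2}.
\]
Since $k\ell\le2c_1m$, this identity gives $|\chi|\ge1$ on $\partial U$.
Since $m\ell\le\tau k\cdot2/c_1$ and $\tau$ is small, it also gives
$|\chi|\le1$ on $\Gamma_0\cap\{|w|\ge r\}$. On $\Gamma$ we have
$|B|\le1-c$ and $|\chi|\le e^{-ck}$. The pole $r^2$, where
$\zeta=-0.6\beta$, lies inside $\Gamma_1$, and $|B|\le C$ on $\Gamma_1$.

Define $R$ by \eqref{hermite}. For $w$ on $|w|=r$ or on
$\Gamma_0\cap\{|w|\ge r\}$, the kernel in \eqref{hermite} is $O_\tau(n)$.
This is clear if $|t-w|\ge1/n$, and otherwise follows from
$\chi'/\chi=O_\tau(n)$ near $\partial U$. Hence $R$ is negligible on these
sets. By \eqref{hermite2}, $\varphi-R=O(e^{-ck})$ on $\Gamma$.

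Write $R=Q_1+R_1$, where $Q_1$ is a polynomial of degree at most $m$ and
$R_1(\infty)=0$. Cauchy's coefficient estimates on $|w|=r$ show that $Q_1$
is negligible for $|w|\le r$, and that $R_1$ is negligible for $|w|\ge r$.
Thus $Q_1$ is negligible on all of $\Gamma_0$. Let $\Pi$ be the Taylor
polynomial of degree $k$ of $e^{R_1}$, in powers of $B$. Then $\Pi-1$ is
negligible for $|w|\ge r$. Moreover, $\Pi-e^{R_1}=O(e^{-ck})$ on $\Gamma$,
and $|\Pi|\le C^k$ on $\Gamma_1$.

Take $F=F_1\Pi$ and $Q=Q_0-Q_1$. Then
\[
 J_1=J\,\Pi/\Pi^*\ \text{ on }\Gamma_1,\qquad
 J_0=J\,e^{\varphi-Q_1}/\Pi^*\ \text{ on }\Gamma_0,
\]
and $J_0/J_1=1+O(e^{-ck})$ on $\Gamma$. The quantity $V$ and the
$\mu$-lengths of the contours are $O_\tau(n)$. By \eqref{margin} and
Lemma~\ref{lem:transfer},
\[
 \Delta_{n,m}\le O_\tau(n^2)\,C^m\bigl(e^{-ck}+C^ke^{-c\ell n}\bigr).
\]
Choose $c_1$ small and then $\tau$ small, recalling that $m\le\ell^2n$. For
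large $n$ the right side is at most $e^{-c\ell n}\le e^{-c\sqrt{mn}}$. \qed

\section{Application to Erd\H{o}s's problem}

\begin{proof}[Proof of Corollary~\ref{cor}]
Divide all the points by one of least modulus. This does not increase any
$|p_k|$, so the condition $z_1=1$ does not change the infimum. If (i)
holds, Theorem~\ref{thm:lower} gives $C\sqrt{m(n)n}\ge n\log\kappa$ for
large $n$, which is (ii). The converse follows from
Theorem~\ref{thm:upper}(c).
\end{proof}

We compare these results with earlier ones. Without a shift, Tur\'an
\cite{Turan69} proved $\Delta_{n,0}=1$. For the shift $1$, Luo, Yang, and
Zhu \cite{LYZ} proved $\Delta_{n,1}=e^{-o(n)}$, building on a manuscript of
Turturean that they describe. Tan, Wang, Huang, and Chen \cite{TWHC}
improved this to $\Delta_{n,1}\ge\exp(-(1+o(1))\sqrt n\log n)$. Both papers
leave open whether $\Delta_{n,1}$ is bounded away from zero.
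Theorem~\ref{thm:lower} shows that $\inf_n\Delta_{n,m}>0$ for every $m$,
and with Theorem~\ref{thm:upper}(a) it gives
\[
 \log\frac1{\inf_n\Delta_{n,m}}\asymp m^2\qquad(m\to\infty).
\]

Two ideas used here come from those papers. One is to compare the
polynomial with an exponential, which \cite{LYZ} credits to Turturean. The
other is to treat the power sums as the residual of a first-order equation
and to study it near a boundary maximum, as in \cite{TWHC}.

\section{Further questions}

We have determined the order of $\log\Delta_{n,m}$ in two limits, but not
uniformly between them. For $m=n^\alpha$ with $0<\alpha<1$,
Theorem~\ref{thm:upper}(c) is far from Theorem~\ref{thm:lower}, and we do
not claim that the latter is sharp there.

The constants have not been optimized, and the thresholds for $n$ in
Theorem~\ref{thm:upper}(a) and (b) have not been made explicit. It is also
natural to ask whether $\lim_n\Delta_{n,m}$ exists for each $m$, and whether
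its logarithm is asymptotic to a constant multiple of $m^2$.

\appendix

\section{An elementary computation}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
We have $0<b_k\le\min\{2,2\pi k/m\}$ and $b_m\ge1/m$. Hence $g(1)\le2\pi$,
all $a_j$ are positive, and
\begin{equation}\label{size}
 m^{-2}M(t)^m\le g(M(t))\le2\pi M(t)^m\qquad(0\le t<1).
\end{equation}

(i) Summing geometric series gives
\[
 \sum_{k=1}^{d-1}\sin\frac{\pi k}d\cos k\theta
 =-\frac{\sin(\pi/d)\cos^2(d\theta/2)}{\cos(\pi/d)-\cos\theta}.
\]
This is a periodic version of Logan's eventually negative function
\cite{Logan}. Add the cases $d=m$ and $d=m+1$. For
$\pi/m<|\theta|\le\pi$ the denominators are positive and at most
$2\sin^2(\theta/2)$. Also $\sin(\pi/d)\ge1/m$, and the subtraction formula
for the sine gives
\[
 \cos^2\frac{m\theta}2+\cos^2\frac{(m+1)\theta}2
 \ge\frac12\sin^2\frac\theta2 .
\]
This proves (i), the endpoints following by continuity.

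(ii) The left side is $\sum_kb_k\omega_k\cos(\pi k/m)$, where
$\omega_k=(t^k-t^{-k})/k$ increases with $k$. Let $b_k'$ be obtained from
$b_k$ by lowering $b_m$ by $1/(4m)$. Then $b_k'\ge0$, and
$\sum_kb_k'\cos(\pi k/m)\le0$ by (i). The cosine changes sign only at
$k=m/2$, so
\[
 \sum_kb_k'\omega_k\cos\frac{\pi k}m
 \le\omega_{\lceil m/2\rceil}\sum_kb_k'\cos\frac{\pi k}m\le0 .
\]
The remaining term is $-\omega_m/(4m)$.

(iii) We have $tM'(t)/M(t)=2t/(1-t^2)$, which is increasing. Let
$s_1<s_0<s_2$ be the points where it equals $0.8$, $0.9$ and $1$. By
\eqref{size}, for $t\le s_2$,
\[
 \sum_{j>m}a_jt^j\le2\pi\bigl(tM(s_2)/s_2\bigr)^m .
\]
The function $M(t)/t$ is strictly decreasing on $(0,s_2]$, which gives the
first bound. The second follows from
$M(s_2)/s_2=3+2\sqrt2<7e^{-1/6}$.

(iv) The function $M(t)/t^{0.8}$ is strictly increasing on $[s_1,s_0]$.
Hence
\[
 \sum_{j<0.8m}a_js_0^j\le2\pi(s_0/s_1)^{0.8m}M(s_1)^m
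 \le2\pi e^{-cm}M(s_0)^m .
\]
By (iii) and \eqref{size}, the terms with $0.8m\le j\le m$ therefore sum to
at least $e^{cm}$ at $t=s_0$. They make up all but a fraction $O(e^{-cm})$
of $q(s_0)$, and their share of $q(t)$ increases with $t$. For these terms
$\cos j\theta\le-0.8$. Both assertions follow.
\end{proof}

\end{document}
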